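\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\PP}{\textnormal{\textsf{P}}}
\newcommand{\EXPTIME}{\textnormal{\textsf{EXPTIME}}}
\newcommand{\Dec}{\mathsf{Decide}^{\mathrm{Id}}}
\newcommand{\Meta}{\mathsf{Meta}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\st}{\triangleright}
\newcommand{\fin}{\triangleleft}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Amb}{Amb}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\First}{First}
\DeclareMathOperator{\Next}{Next}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
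\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{open-problem*}{Open problem}

\begin{document}

\title[Deciding Maltsev conditions captures NP]{Deciding strong Maltsev conditions\\ in idempotent algebras captures all of NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every problem in \NP{} is polynomial-time equivalent to deciding
whether a finite idempotent algebra satisfies some fixed strong Maltsev
condition. The conditions that imply a Maltsev term realize exactly the
polynomial-time Turing degrees of \NP. Consequently, unless $\PP=\NP$, there is
no complexity dichotomy for these conditions, and it is undecidable whether a
given strong Maltsev condition can be tested in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

On a three-element set there is exactly one idempotent binary operation $g$ such
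that
\begin{equation}\label{eq:third}
  g(x,y)\ne x \quad\text{and}\quad g(x,y)\ne y \qquad\text{whenever } x\ne y.
\end{equation}
On a two-element set there is none, and on a set with at least four elements
there are many. So by comparing two term operations that obey~\eqref{eq:third}
one can learn something about the sizes of the two-generated subalgebras of an
algebra. We will see that this is enough to let a fixed finite set of identities
read a word from an algebra and run a nondeterministic computation on it.

A \emph{strong Maltsev condition} $\Sigma$ is a finite set of identities in
finitely many operation symbols. An algebra \emph{satisfies} $\Sigma$ if the
symbols can be interpreted by term operations so that the identities hold. The
condition is \emph{linear} if no symbol is nested inside another. An algebra is
\emph{idempotent} if $f(x,\dots,x)\approx x$ holds for each of its basic
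operations $f$.

Freese and Valeriote~\cite{FV} began the systematic study of how hard it is to
test a finite algebra for a fixed Maltsev condition. For strong conditions the
problem is always in \EXPTIME. On idempotent algebras it is in \PP{} for Maltsev
and majority terms~\cite{FV}, for edge terms of fixed arity~\cite{Horowitz}, for
Hagemann--Mitschke, J\'onsson and Gumm chains of fixed length~\cite{VW,KV}, and
for cyclic loop conditions~\cite{KK}. Having a semilattice term, on the other
hand, is \EXPTIME-complete even for idempotent algebras~\cite{FNV}. Between
these extremes, Kazda, Opr\v{s}al, Valeriote, and Zhuk~\cite{KOVZ} placed the
test for a minority term in \NP, and Rooney~\cite{Rooney} did the same for all
strong conditions that imply a near unanimity term. We know of no earlier
example of a condition for which the test is \NP-complete.

The authors of~\cite{KOVZ} point to the general question behind this work: which
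strong Maltsev conditions can be tested in polynomial time in finite idempotent
algebras? We show that this question is as hard as the classification of all of
\NP. For each $L\in\NP$ we construct a condition whose test is polynomial-time
equivalent to $L$ (Theorem~\ref{thm:main}). Thus some conditions are
\NP-complete to test, one is equivalent to graph isomorphism, and another to
factoring integers. If $\PP\ne\NP$, then some tests are neither in \PP{} nor
\NP-hard, and the tractable conditions form a $\Sigma^0_2$-complete set, so no
decidable or recursively enumerable criterion describes them. The same holds
when the input is a relational structure and we ask about its polymorphisms. In
that setting individual \NP-complete conditions were found by Chen and
Larose~\cite{CL} and by Bodirsky and Wei\ss~\cite{BW}.

The main difficulty is the reduction \emph{to} $L$. An arbitrary algebra can
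have many overlapping subalgebras and quotients. Terms must be chosen
consistently on all of them, and that choice could be harder than $L$. We avoid
this by demanding only \emph{inequations}, and only in simple algebras. In the
presence of a Pixley term such demands can be written as identities, and we
arrange that they can be met in each simple algebra separately.

Our algebraic tools are classical; see~\cite{Bergman,KP} for them and for
undefined notions. From logic we use Fagin's theorem in Leivant's normal form.
The device of giving all malformed encodings the same answer, so that a monotone
formula can check a computation, goes back to the non-dichotomy theorems of
Feder and Vardi for fragments of SNP~\cite{FederVardi}.

\section{The problem and the main theorem}

Finite algebras are presented by the tables of their finitely many basic
operations. As in~\cite{KOVZ}, there is at least one operation and none is
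nullary, so the input is at least as long as the universe is large.

\begin{definition}
For a strong Maltsev condition $\Sigma$, the problem $\Dec(\Sigma)$ is:
\begin{itemize}
  \item INPUT: A finite idempotent algebra $\m A$.
  \item QUESTION: Does $\m A$ satisfy $\Sigma$?
\end{itemize}
\end{definition}

We write $\le_m$ for polynomial-time many-one reducibility and $\le_c$ for
polynomial-time \emph{conjunctive} reducibility. That is, $K\le_c L$ if some
polynomial-time algorithm either rejects its input or outputs a list of words,
and the input is in $K$ exactly when a list is output and all its members are in
$L$. Both are special cases of polynomial-time Turing reducibility.

A \emph{Pixley term} is a term $p$ satisfying
\begin{equation}\label{eq:pixley}
  p(x,x,y)\approx p(y,x,y)\approx p(y,x,x)\approx y.
\end{equation}
An algebra has one if and only if it has both a Maltsev term and a majority
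term. For finite idempotent algebras this can be tested in polynomial
time~\cite{FV,Horowitz}.

\begin{theorem}\label{thm:main}
For every language $L\subseteq\{0,1\}^*$ in \NP{} there is a strong Maltsev
condition $\Sigma_L$ such that
\[
  L\le_m \Dec(\Sigma_L)\le_c L .
\]
The condition $\Sigma_L$ contains the identities~\eqref{eq:pixley} and the
idempotent law for each of its symbols. It can be computed from a polynomially
clocked nondeterministic Turing machine for $L$.
\end{theorem}

We define $\Sigma_L$ and give the second reduction in
Section~\ref{sec:condition}. The first reduction, which does not depend on $L$,
is in Section~\ref{sec:hard}.

\section{Inequations in simple algebras are Maltsev conditions}
\label{sec:ineq}

In this section and the next, $\m A$ is a finite idempotent algebra with a
Pixley term, unless stated otherwise. Let $\V$ be the variety it generates, and
let $\m F_k$ be the (finite) free algebra of $\V$ on $x_1,\dots,x_k$. Simple
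algebras have at least two elements, and $1$ denotes the total congruence. We
need three standard facts about each $\m B\in\V$; see~\cite{Bergman,KP}.
\begin{itemize}
  \item The congruence lattice of $\m B$ is distributive.
  \item Each reflexive subuniverse of $\m B^2$ is a congruence.
  \item (Chinese remainder theorem) A finite system $u\equiv b_i
    \pmod{\theta_i}$ has a solution $u\in B$ provided that
    $(b_i,b_j)\in\theta_i\vee\theta_j$ for all $i,j$.
\end{itemize}

\begin{definition}
A \emph{$k$-frame} of $\m A$ is a pair $(\m Q,\vec a)$, where $\m Q\in\V$ is
simple and $\vec a\in Q^k$ generates $\m Q$. Two frames are \emph{isomorphic} if
an isomorphism of the algebras carries one tuple to the other.
\end{definition}

\begin{lemma}\label{lem:frames}
Let $k$ be fixed.
\begin{enumerate}
  \item Each $k$-frame is isomorphic to some $(\m B/\theta,\vec b/\theta)$,
    where $\vec b\in A^k$, $\m B=\Sg(\vec b)$, and $\theta$ is a maximal
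    congruence of $\m B$. These frames can be listed in time polynomial in the
    size of $\m A$.
  \item If $(\m Q_i,\vec a_i)$ are pairwise non-isomorphic $k$-frames and
    $q_i\in Q_i$, then there is a $k$-ary term $t$ with $t^{\m Q_i}(\vec
    a_i)=q_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign to a frame $(\m Q,\vec a)$ the kernel of the homomorphism $\m F_k\to\m Q$
with $\vec x\mapsto\vec a$. This is a bijection between the isomorphism classes
of $k$-frames and the maximal congruences of $\m F_k$. Distinct maximal
congruences join to $1$, so (2) follows from the Chinese remainder theorem.

For $\vec b\in A^k$ let $\kappa_{\vec b}$ be the kernel of the homomorphism $\m
F_k\to\Sg(\vec b)$ with $\vec x\mapsto\vec b$. These kernels meet to the
equality relation, so every congruence $\eta$ equals $\bigwedge_{\vec
b}(\eta\vee\kappa_{\vec b})$. If $\eta$ is maximal, it follows that
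$\kappa_{\vec b}\le\eta$ for some $\vec b$. This proves the first part of (1).

Generated subalgebras and congruences are computable in polynomial
time~\cite{FV}, so it remains to find the maximal congruences of $\m B=\Sg(\vec
b)$. For distinct $c,d\in B$ let $\theta_{c,d}$ be the join of the principal
congruences that do not contain $(c,d)$. Let $\theta$ be maximal, and let
$\alpha$ be minimal among the congruences not below $\theta$. Then $\alpha$ is
join irreducible, and $\alpha=\Cg(c,d)$ for any
$(c,d)\in\alpha\setminus\theta$. By distributivity $(c,d)\notin\theta_{c,d}$.
Since $\theta\le\theta_{c,d}$, we get $\theta=\theta_{c,d}$. So we compute all
the $\theta_{c,d}$ and keep those with a simple quotient.
\end{proof}

Let $\sigma$ be a finite set of operation symbols. An \emph{inequational
formula} is a formula built from inequations $s\ne t$ between $\sigma$-terms by
means of $\wedge$, $\vee$, and $\exists$. It comes with a specified list
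$x_1,\dots,x_k$ of variables that includes its free variables. An
\emph{interpretation} assigns to each symbol of $\sigma$ a term of $\m A$ of the
same arity, and so gives the symbols a meaning in every member of $\V$.

\begin{definition}
An inequational formula $\varphi(x_1,\dots,x_k)$ is \emph{valid} under an
interpretation if $\m Q\models\varphi(\vec a)$ for every $k$-frame $(\m Q,\vec
a)$ of $\m A$.
\end{definition}

It suffices to check validity on one frame from each isomorphism class.

\begin{proposition}\label{prop:identities}
From a finite set $\Phi$ of inequational formulas one can compute a strong
Maltsev condition $\Sigma(\Phi)$ with the following property. A finite
idempotent algebra satisfies $\Sigma(\Phi)$ if and only if it has a Pixley term
and there is an interpretation under which all members of $\Phi$ are valid.
\end{proposition}

\begin{proof}
We put~\eqref{eq:pixley} into $\Sigma(\Phi)$, together with the idempotent laws
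for all symbols used. So we need only consider algebras with a Pixley term.

Write a member of $\Phi$ as $\exists y_1\dots\exists y_r\,\chi(\vec x,\vec y)$
with $\chi$ quantifier-free. Replace it by $\chi(\vec x,e_1(\vec
x),\dots,e_r(\vec x))$, where the $e_i$ are new symbols. By
Lemma~\ref{lem:frames}(2), the old formula is valid if and only if the $e_i$ can
be interpreted so that the new one is valid. After passing to conjunctive normal
form, we may therefore assume that each member of $\Phi$ is a clause
\[
  s_1(\vec x)\ne t_1(\vec x)\ \vee\ \dots\ \vee\ s_m(\vec x)\ne t_m(\vec x),
  \qquad \vec x=(x_1,\dots,x_k).
\]
For each clause we add new symbols $h_2,\dots,h_k$ and the identities
\begin{equation}\label{eq:h}
\begin{aligned}
  h_i(\vec x,s_1(\vec x),\dots,s_m(\vec x))&\approx x_1,\\
  h_i(\vec x,t_1(\vec x),\dots,t_m(\vec x))&\approx x_i .
\end{aligned}
\end{equation}

Fix an interpretation of the symbols in the clause. Let $\gamma$ be the
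subuniverse of $\m F_k^2$ generated by the pairs $(x_i,x_i)$ and $(s_j,t_j)$. It
is reflexive, so it is the congruence generated by the pairs $(s_j,t_j)$. Terms
$h_i$ satisfying~\eqref{eq:h} exist if and only if $(x_1,x_i)\in\gamma$ for all
$i$. By idempotence this means $\gamma=1$. Finally, $\gamma=1$ if and only if no
maximal congruence of $\m F_k$ contains all the pairs $(s_j,t_j)$, which says
that the clause is valid.
\end{proof}

\section{Third points and the graph of an algebra}\label{sec:third}

We now return to~\eqref{eq:third}. Our aim is a graph on each finite member of
$\V$ that is easy to compute and that two binary terms can define in all these
algebras at once.

\begin{definition}
Let $\m B\in\V$ be finite, let $a,b\in B$, and put $\m P=\Sg(a,b)$. The set of
\emph{third points} of $a$ and $b$ is
\[
  T(a,b)=\{c\in P\mid \Cg^{\m P}(a,c)=\Cg^{\m P}(b,c)=1\}.
\]
The graph $G(\m B)$ has vertex set $B$, and $a,b$ are adjacent if
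$|T(a,b)|\ge2$.
\end{definition}

We have $T(a,a)=\{a\}$ and $T(a,b)=T(b,a)$, so $G(\m B)$ is undirected and has
no loops. If $\m P$ is simple, then $T(a,b)=P\setminus\{a,b\}$. The sets
$T(a,b)$ can be computed from $\m B$ in polynomial time.

Write $x,y$ for the generators of $\m F_2$, and let $Z=T(x,y)\subseteq F_2$. So
$Z$ consists of the binary terms $g$ that differ from $x$ and from $y$ modulo
every maximal congruence of $\m F_2$. These are the terms for which $g(x,y)\ne
x\wedge g(x,y)\ne y$ is valid. By Lemma~\ref{lem:frames}(2), $Z$ is nonempty if
and only if the algebra of every $2$-frame has at least three elements.

\begin{lemma}\label{lem:third}
Suppose that $Z\neq\emptyset$.
\begin{enumerate}
  \item $T(a,b)=\{g(a,b)\mid g\in Z\}$ for all finite $\m B\in\V$ and all
    $a,b\in B$.
  \item There are $g_1,g_2\in Z$ such that, for all finite $\m B\in\V$ and all
    $a,b\in B$,
    \[
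      g_1(a,b)\ne g_2(a,b)\iff |T(a,b)|\ge 2 .
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $a$ and $b$, let $\kappa$ be the kernel of the surjection $\m
F_2\to\Sg(a,b)$ with $g\mapsto g(a,b)$.

(1) We have $g(a,b)\in T(a,b)$ if and only if $g$ differs from $x$ and $y$
modulo every maximal congruence $\eta\ge\kappa$. This holds for each $g\in Z$.
Conversely, let $u\in F_2$ satisfy $u(a,b)\in T(a,b)$, and fix $g_0\in Z$.
Consider the system
\[
  g\equiv u \pmod\kappa,\qquad
  g\equiv g_0\pmod\eta\quad\text{for all maximal }\eta\not\ge\kappa .
\]
Any two of its moduli join to $1$, so it has a solution $g$. This $g$ lies in
$Z$ and $g(a,b)=u(a,b)$.

(2) Let $\gamma$ be the congruence of $\m F_2$ generated by $Z\times Z$. By (1),
$|T(a,b)|=1$ if and only if $\gamma\le\kappa$. It is therefore enough to find
$g_1,g_2\in Z$ with $\Cg(g_1,g_2)=\gamma$. This is trivial if $|Z|=1$.

Otherwise fix $g_1\in Z$, and let $\theta_1,\dots,\theta_s$ be the lower covers
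of $\gamma$ in the congruence lattice. No $\theta_i$ contains $Z\times Z$, so we
can choose $z_i\in Z$ with $(g_1,z_i)\notin\theta_i$. For $i\ne j$ we have
$(z_i,z_j)\in\gamma=\theta_i\vee\theta_j$. Hence there is $g_2\in F_2$ with
$g_2\equiv z_i\pmod{\theta_i}$ for all $i$. The congruence $\Cg(g_1,g_2)$ lies
below $\gamma$ and below none of the $\theta_i$, so it equals $\gamma$.

To see that $g_2\in Z$, let $\eta$ be a maximal congruence. If $\gamma\le\eta$,
then $g_2\equiv g_1\pmod\eta$. If not, then $\gamma\wedge\eta$ is a lower cover
$\theta_i$ of $\gamma$ by modularity, and $g_2\equiv z_i\pmod\eta$. In both
cases $g_2$ differs from $x$ and $y$ modulo $\eta$.
\end{proof}

Our condition cannot ask every simple algebra to contain a computation, because
we need three-element subalgebras to carry the input. It will make this demand
only of the algebras generated by the following configuration. Let
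$\Pi=\mathbb Z_2^3\setminus\{0\}$ be the point set of the Fano plane. From now
on, $7$-tuples are indexed by $\Pi$.

\begin{definition}
A $7$-frame $(\m Q,\vec a)$ is a \emph{Fano frame} if $T(a_p,a_q)=\{a_{p+q}\}$
for all distinct $p,q\in\Pi$.
\end{definition}

\section{Graphs that spell words}\label{sec:graphs}

We use four letters $\st,0,1,\fin$, and give them the lengths $\ell_\st=4$,
$\ell_0=5$, $\ell_1=6$, and $\ell_\fin=7$.

\begin{definition}
Let $G$ be a finite undirected graph without loops. An \emph{arrow} $u\arr{a}v$
of $G$ is a triple, consisting of a \emph{tail} $u$, a letter $a$, and a
\emph{head} $v$, for which there is a path $u=p_0,p_1,\dots,p_{\ell_a}=v$ of
distinct vertices with
\[
  \deg u\ge7,\qquad \deg v\ge 7,\qquad \deg p_1\ge5,\qquad
  \deg p_i\ge3\ \text{ for all } i.
\]
We call $G$ \emph{ambiguous} if it has two different arrows that have the same
tail, or have the same head, or both carry the letter $\st$. An unambiguous
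graph \emph{spells} the word $w=w_1\dots w_n\in\{0,1\}^*$ if it has arrows
\begin{equation}\label{eq:spell}
  v_0\arr{\st}v_1\arr{w_1}v_2\arr{w_2}\cdots\arr{w_n}v_{n+1}\arr{\fin}v_{n+2}.
\end{equation}
\end{definition}

We abbreviate $(u\arr{0}v)\vee(u\arr{1}v)$ by $u\leadsto v$, and we put
\[
  u\sim v\quad:\Longleftrightarrow\quad
  \exists t\ \bigvee_a\,(t\arr{a}u\ \wedge\ t\arr{a}v).
\]
A formula is \emph{positive} if it is built from adjacency atoms $E(u,v)$ and
inequations by means of $\wedge$, $\vee$, and $\exists$. Lower bounds on degrees
are expressed by positive formulas. Hence so are $u\arr{a}v$, $u\leadsto v$, and
$u\sim v$, and there is a positive sentence $\Amb$ saying that the graph is
ambiguous. (A common tail or head is expressed by repeating a variable.)

\begin{observation}\label{obs:unamb}
Let $G$ be unambiguous.
\begin{enumerate}
  \item $u\sim v$ holds if and only if $u=v$ and $u$ is the head of an arrow.
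  \item If $v_0\arr{\st}v_1\leadsto v_2\leadsto\cdots\leadsto v_r$, then
    $v_1,\dots,v_r$ are distinct.
  \item $G$ has at most one sequence of arrows of the form~\eqref{eq:spell}.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (1) and (3) hold because at most one arrow leaves each vertex and at most
one arrow carries $\st$. For (2), suppose that $v_i=v_j$ with $1\le i<j$ and $i$
least. The displayed arrows into $v_i$ and $v_j$ then coincide. For $i=1$ this
is impossible because their letters differ, and for $i>1$ it gives
$v_{i-1}=v_{j-1}$, contrary to the choice of $i$.
\end{proof}

Arrows are witnessed by paths of bounded length. So in polynomial time we can
decide whether a graph is ambiguous and, if it is not, find the word that it
spells or learn that there is none.

\section{A Maltsev condition for each problem in \NP}\label{sec:condition}

Represent $w=w_1\dots w_n$ by the structure $\mathbb S_w$ on $\{1,\dots,n+1\}$
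with the successor relation $\Succ$ and the unary relations
\[
  \First=\{1\},\qquad P_\fin=\{n+1\},\qquad
  P_a=\{i\le n\mid w_i=a\}\quad(a=0,1).
\]
Fagin's theorem~\cite{Fagin} and Leivant's normal form for successor
structures~\cite{Leivant} (see also~\cite{EGG}) give the following. Both proofs
are constructive.

\begin{theorem}[Fagin, Leivant]\label{thm:fagin}
From a polynomially clocked nondeterministic machine for $L$ one can compute
relation symbols $R_1,\dots,R_m$ and a quantifier-free formula
$\psi(z_1,\dots,z_d)$ such that, for every word $w$,
\[
  w\in L\iff
  \mathbb S_w\models\exists R_1\dots\exists R_m\,\forall z_1\dots\forall z_d\ \psi .
\]
\end{theorem}

Fix $L$ and $\psi$. We may assume that $d$ and the arities of the $R_j$ are
positive, and that $\psi$ is built from literals by $\wedge$ and $\vee$.

Let $\vec x=(x_p)_{p\in\Pi}$. Our set $\sigma$ consists of binary symbols
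$g_1,g_2$, a $7$-ary symbol $c$, a $(7+d)$-ary symbol $f$, and a $(7+r)$-ary
symbol $f_j$ for each $R_j$, where $r$ is the arity of $R_j$. The first seven
arguments of $c$, $f$, and $f_j$ will always be $\vec x$. We omit them, and
write just $c$, $f(\vec z)$, and $f_j(\vec y)$.

Let $\psi^*$ be obtained from $\psi$ by translating the literals as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
  \text{atom} & \text{its translation} & \text{translation of its negation}\\\hline
  z=z' & z\sim z' & z\ne z'\\
  \First(z) & z\sim c & z\ne c\\
  R_j(\vec y) & f_j(\vec y)\sim c & f_j(\vec y)\ne c\\
  P_a(z) & \exists v\ z\arr{a}v & \exists v\ \bigvee_{b\ne a} z\arr{b}v\\
  \Succ(z,z') & z\leadsto z' &
     \exists v\,\bigl(z\arr{\fin}v\ \vee\ (z\leadsto v\wedge v\ne z')\bigr)
\end{array}
\]

\begin{observation}\label{obs:translation}
Let $G$ be an unambiguous graph that spells $w$ as in~\eqref{eq:spell}. Identify
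the universe of $\mathbb S_w$ with $D=\{v_1,\dots,v_{n+1}\}$ by $i\mapsto v_i$.
Let $c=v_1$, let the $f_j$ be any operations on the vertex set, and let $R_j$ be
the set of tuples over $D$ at which $f_j$ has the value $c$. Then $\psi(\vec b)$
and $\psi^*(\vec b)$ are equivalent for each $\vec b\in D^d$.
\end{observation}

\begin{proof}
Each element of $D$ is the head of an arrow, so Observation~\ref{obs:unamb}(1)
handles the first three rows of the table. The last two rows are correct because
the only arrow leaving $v_i\in D$ is the one shown in~\eqref{eq:spell}.
\end{proof}

The symbol $f$ is a switch: we will require $\psi^*(\vec z)$ only where $f(\vec
z)=c$. The next formula passes this requirement from a tuple to its successors:
\[
  \Next(\vec z)=\bigwedge_{i=1}^d\exists v\,\Bigl(z_i\arr{\fin}v\ \vee\
  \bigl(z_i\leadsto v\ \wedge\ f(z_1,\dots,z_{i-1},v,z_{i+1},\dots,z_d)\sim c\bigr)\Bigr).
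\]

\begin{definition}
Consider the formulas
\begin{align*}
  \varphi_1(x,y)&=\bigwedge_{i=1,2}\bigl(g_i(x,y)\ne x\ \wedge\ g_i(x,y)\ne y\bigr),\\
  \varphi_2(\vec x)&=\Bigl(\,\bigvee_{i=1,2}\ \bigvee_{p\ne q}
      g_i(x_p,x_q)\ne x_{p+q}\Bigr)\ \vee\ \Amb\\
   &\qquad\qquad\vee\ \bigl((\exists t\ t\arr{\st}c)\ \wedge\ f(c,\dots,c)\sim c\bigr),\\
  \varphi_3(\vec x,\vec z)&=\bigl(f(\vec z)\ne c\bigr)\ \vee\
      \bigl(\Next(\vec z)\wedge\psi^*(\vec z)\bigr).
\end{align*}
Replace each adjacency atom $E(u,v)$ in them by $g_1(u,v)\ne g_2(u,v)$. This
makes them inequational formulas, and we define
$\Sigma_L=\Sigma(\{\varphi_1,\varphi_2,\varphi_3\})$.
\end{definition}

By construction $\Sigma_L$ has the syntactic properties listed in
Theorem~\ref{thm:main}. We now determine which algebras satisfy it.

\begin{theorem}\label{thm:char}
A finite idempotent algebra $\m A$ satisfies $\Sigma_L$ if and only if
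\begin{enumerate}
  \item[(i)] $\m A$ has a Pixley term,
  \item[(ii)] $|Q|\ge3$ for every $2$-frame $(\m Q,\vec a)$ of $\m A$, and
  \item[(iii)] for every Fano frame $(\m Q,\vec a)$ of $\m A$, the graph $G(\m
    Q)$ is ambiguous or spells a word of $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $\m A$ satisfy $\Sigma_L$. By
Proposition~\ref{prop:identities}, (i) holds and some interpretation makes
$\varphi_1,\varphi_2,\varphi_3$ valid. From $\varphi_1$ we get $g_1,g_2\in Z$,
and hence (ii).

Let $(\m Q,\vec a)$ be a Fano frame such that $G=G(\m Q)$ is unambiguous. We
evaluate everything in $\m Q$ with $\vec x=\vec a$. For each $\vec b\in Q^d$ the
pair $(\m Q,(\vec a,\vec b))$ is a frame. So $\varphi_2(\vec a)$ and all the
formulas $\varphi_3(\vec a,\vec b)$ are true. By Lemma~\ref{lem:third}(1),
$g_1(u,v)\ne g_2(u,v)$ implies that $u$ and $v$ are adjacent in $G$. Since $E$
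occurs only positively, these formulas stay true when $E$ is read as adjacency
in $G$. We read them this way.

The first disjunct of $\varphi_2(\vec a)$ fails, because $g_i(a_p,a_q)\in
T(a_p,a_q)=\{a_{p+q}\}$. The sentence $\Amb$ fails as well. So $v_1=c$ is the
head of an arrow carrying $\st$, and $f(v_1,\dots,v_1)=c$. Continue with
$v_1\leadsto v_2\leadsto\cdots$ for as long as possible. By
Observation~\ref{obs:unamb}(2) this ends at some vertex $v_{n+1}$. Put
$D=\{v_1,\dots,v_{n+1}\}$.

We claim that $f(\vec b)=c$ for all $\vec b\in D^d$. Suppose that $f(\vec b)=c$
and that $b_i=v_j$ with $j\le n$. Then $\varphi_3$ gives $\Next(\vec b)$. The
only arrow leaving $v_j$ goes to $v_{j+1}$ and does not carry $\fin$. Hence $f$
still has the value $c$ after $b_i$ is replaced by $v_{j+1}$. Every tuple in
$D^d$ is reached from $(v_1,\dots,v_1)$ by such steps, so the claim follows.

Consequently $\Next(\vec b)$ and $\psi^*(\vec b)$ hold for all $\vec b\in D^d$.
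No arrow carrying $0$ or $1$ leaves $v_{n+1}$, so
$\Next(v_{n+1},\dots,v_{n+1})$ provides an arrow carrying $\fin$. Thus $G$
spells a word $w$. Observation~\ref{obs:translation} yields relations $R_j$ on
$\mathbb S_w$ for which $\forall\vec z\,\psi$ holds. Therefore $w\in L$.

\emph{Sufficiency.} Assume (i)--(iii). By (ii) we have $Z\ne\emptyset$. Take
$g_1,g_2$ from Lemma~\ref{lem:third}(2). Then $\varphi_1$ is valid, and the
formula $g_1(u,v)\ne g_2(u,v)$ defines $G(\m Q)$ in the algebra $\m Q$ of every
frame.

Choose a representative of each isomorphism class of $7$-frames. Call a
representative $(\m Q,\vec a)$ \emph{active} if it is a Fano frame and $G(\m Q)$
is unambiguous. In that case $G(\m Q)$ spells a word $w\in L$ by (iii). Let
$D=\{v_1,\dots,v_{n+1}\}$ be as in Observation~\ref{obs:translation}, and fix
relations $R_j$ on $D$ for which $\forall \vec z\,\psi$ holds. All these data
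depend on the active frame.

For each $r$, the frames $(\m Q,(\vec a,\vec b))$ with $(\m Q,\vec a)$ active
and $\vec b\in Q^r$ are pairwise non-isomorphic. Indeed, an isomorphism between
two of them is an isomorphism between representatives of $7$-frames. So these
representatives are equal, and the isomorphism is the identity because it fixes
the generators $\vec a$. Extend this family to a system of representatives of
the $(7+r)$-frames. Now use Lemma~\ref{lem:frames}(2) to interpret the remaining
symbols, in this order.
\begin{itemize}
  \item The term $c$ satisfies $c(\vec a)=v_1$ in every active frame.
  \item For every active frame and every tuple $\vec b$ over $D$ of the right
    length, $f_j(\vec a,\vec b)$ is $v_1$ if $\vec b\in R_j$, and is some other
    element if $\vec b\notin R_j$.
  \item For every active frame and every $\vec b\in D^d$ we let $f(\vec a,\vec
    b)=v_1$. At every other representative $(\m Q',(\vec a',\vec b'))$ of the
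    $(7+d)$-frames, we let $f(\vec a',\vec b')$ be an element of $Q'$ different
    from $c^{\m Q'}(\vec a')$.
\end{itemize}
In the last item $\vec a'$ need not generate $\m Q'$. This does no harm: the
term $c$ is already fixed, $|Q'|\ge2$, and Lemma~\ref{lem:frames}(2) lets $f$
take any value in $Q'$.

Consider $\varphi_2$ at a representative $(\m Q,\vec a)$. If it is not a Fano
frame, then $T(a_p,a_q)\ne\{a_{p+q}\}$ for some $p\ne q$. By
Lemma~\ref{lem:third}, the values $g_1(a_p,a_q)$ and $g_2(a_p,a_q)$ cannot both
be $a_{p+q}$, so the first disjunct holds. If $G(\m Q)$ is ambiguous, the second
disjunct holds. Otherwise the frame is active, and the third disjunct holds by
the choice of $c$ and $f$.

Finally, consider $\varphi_3$ at a representative $(\m Q,(\vec a,\vec b))$. Its
first disjunct holds unless $(\m Q,\vec a)$ is active and $\vec b\in D^d$. In
that case $\Next(\vec b)$ holds because $f$ has the value $c=v_1$ on all of
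$D^d$, and $\psi^*(\vec b)$ holds by Observation~\ref{obs:translation}. So all
three formulas are valid, and $\m A$ satisfies $\Sigma_L$ by
Proposition~\ref{prop:identities}.
\end{proof}

\begin{corollary}\label{cor:upper}
$\Dec(\Sigma_L)\le_c L$.
\end{corollary}

\begin{proof}
Given $\m A$, reject if it has no Pixley term. Otherwise list its $2$-frames and
$7$-frames by Lemma~\ref{lem:frames}(1), and reject if (ii) fails. Compute the
third points in each $7$-frame, and select the Fano frames with an unambiguous
graph. Reject if one of these graphs spells no word. Otherwise output the list
of the words that they spell. This takes polynomial time, and it is correct by
Theorem~\ref{thm:char}.
\end{proof}

\section{Every word is spelled by an algebra}\label{sec:hard}

Given $w=w_1\dots w_n$, we construct in polynomial time an algebra $\m A_w$
whose graph spells $w$. Its universe is a projective space over $\mathbb Z_2$,
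and $w$ is recorded by the lines that fail to be subuniverses.

We begin with a tree $H$. Take vertices $v_0,\dots,v_{n+2}$. For each arrow
$v_i\arr{a}v_{i+1}$ displayed in~\eqref{eq:spell}, join $v_i$ to $v_{i+1}$ by a
path of length $\ell_a$ with new inner vertices, and attach one new leaf to the
inner vertex next to $v_i$. Then attach new leaves to each $v_i$ until its
degree is $4$. The number $N$ of vertices of $H$ is $O(n+1)$.

Let $k$ be least with $2^k>N^3$. Assign vectors $e_u\in\mathbb Z_2^k$ to the
vertices $u$ of $H$ so that no nonempty set of at most four vertices has vectors
summing to zero. A greedy choice works, since each new vector has to avoid at
most $N^3$ sums of at most three earlier ones. Identify $\mathbb Z_2^k$ with
$\mathbb Z_2^k\times\{0\}$ and put
\[
  A_w=(\mathbb Z_2^k\times\mathbb Z_2^3)\setminus\{0\}.
\]
Then $|A_w|<16N^3$. Any two distinct points $a,b\in A_w$ lie on exactly one
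\emph{line} $\{a,b,a+b\}$. A line is \emph{cut} if it equals
$\{e_u,e_v,e_u+e_v\}$ for an edge $uv$ of $H$, and \emph{intact} otherwise.

\begin{claim}\label{cl:graph}
The graph on $A_w$ in which two distinct points are adjacent when their line is
cut is unambiguous and spells $w$.
\end{claim}

\begin{proof}
The points $e_u$ for vertices $u$ and the points $e_u+e_v$ for edges $uv$ are
all distinct. So, apart from isolated vertices, our graph is $H$ with each edge
completed to a triangle by a new vertex of its own. This doubles the degrees in
$H$. The $v_i$ have degree $8$, the first inner vertex of each path has degree
$6$, the other inner vertices have degree $4$, and all remaining vertices have
degree at most $2$.

The vertices of degree at least $3$ thus induce a single path from $v_0$ to
$v_{n+2}$. An arrow is witnessed by a subpath of it that joins two of the $v_i$
and has length at most $7$. These two vertices are consecutive, since each
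$\ell_a$ is at least $4$. The length of the subpath determines the letter, and
the requirement $\deg p_1\ge5$ determines the direction. So the arrows are
exactly those in~\eqref{eq:spell}.
\end{proof}

\begin{definition}
Fix a cyclic permutation $\pi$ of the whole set $A_w$. The algebra $\m A_w$ has
universe $A_w$ and the three idempotent operations
\begin{gather*}
  t(x,y,z)=\begin{cases} z&\text{if } x=y,\\ x&\text{otherwise,}\end{cases}
  \qquad\quad
  x\circ y=\begin{cases} x&\text{if } x=y,\\ x+y&\text{otherwise,}\end{cases}\\
  s(x,y,z)=\begin{cases}
    x&\text{if $x=y=z$, or $x,y,z$ lie on one intact line,}\\
    \pi(x)&\text{otherwise.}\end{cases}
\end{gather*}
\end{definition}

\begin{claim}\label{cl:sub}
The subuniverses of $\m A_w$ with at least two elements are the intact lines and
$A_w$.
\end{claim}

\begin{proof}
Intact lines are closed under all three operations. Let $S$ be another
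subuniverse with $|S|\ge2$. Since $S$ is closed under $\circ$, it is not
contained in an intact line. Let $x\in S$, and pick $y\in S\setminus\{x\}$. If
the line through $x$ and $y$ is cut, put $z=y$. Otherwise pick $z\in S$ off that
line. In both cases $s(x,y,z)=\pi(x)$. So $S$ is closed under $\pi$, and
$S=A_w$.
\end{proof}

For later use we also allow extra operations in the next statement.

\begin{proposition}\label{prop:lower}
Let $\m A$ be $\m A_w$, or an expansion of it by finitely many idempotent
operations that preserve the intact lines. Then $\m A$ satisfies $\Sigma_L$ if
and only if $w\in L$.
\end{proposition}

\begin{proof}
The discriminator $t$ is a Pixley term, and it makes every subalgebra with at
least two elements simple. By Lemma~\ref{lem:frames}(1) and Claim~\ref{cl:sub},
the algebra of any frame is isomorphic to an intact line or to $\m A$. So
conditions (i) and (ii) of Theorem~\ref{thm:char} hold.

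For $a\ne b$ the set $T(a,b)=\Sg(a,b)\setminus\{a,b\}$ equals $\{a+b\}$ if the
line through $a$ and $b$ is intact, and $A_w\setminus\{a,b\}$ if it is cut. Thus
$G(\m A)$ is the graph of Claim~\ref{cl:graph}.

All cut lines lie in $\mathbb Z_2^k\times\{0\}$, so the lines through pairs of
the seven points $(0,p)$, $p\in\Pi$, are intact. These points generate $\m A$ by
Claim~\ref{cl:sub}. Hence they form a Fano frame whose algebra is $\m A$.

Suppose that an intact line were the algebra of a Fano frame with tuple $\vec
a$. Identify the line with $\mathbb Z_3$. Then $T(a,b)=\{-a-b\}$ for all its
elements $a,b$, equal or not. So $a_p+a_q+a_{p+q}=0$ whenever $p\ne q$. Adding
these equations for the three lines of $\Pi$ through $p$ gives
\[
  2a_p+\sum_{q\in\Pi}a_q=0\quad\text{in }\mathbb Z_3 .
\]
Thus $\vec a$ is constant and does not generate the line, a contradiction.

It follows that condition (iii) says exactly that $w\in L$.
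\end{proof}

The map $w\mapsto\m A_w$ therefore shows that $L\le_m\Dec(\Sigma_L)$. Together
with Corollary~\ref{cor:upper}, this proves Theorem~\ref{thm:main}.

\section{No dichotomy and no effective classification}\label{sec:consequences}

We first compare Theorem~\ref{thm:main} with the upper bound that the method
of~\cite{KOVZ} provides.

\begin{corollary}\label{cor:degrees}
Up to polynomial-time Turing equivalence, the problems $\Dec(\Sigma)$, where
$\Sigma$ is a strong Maltsev condition that implies a Maltsev term, are exactly
the problems in \NP. In particular, if $\PP\ne\NP$, then one of them is neither
in \PP{} nor \NP-hard.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Ladner's theorem~\cite{Ladner}, it is enough to
show that each such problem is in \NP. We use two known results. First, in
polynomial time one can compute the table of a Maltsev term operation of a
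finite idempotent algebra, or learn that there is none~\cite[Section~4]{KOVZ}.
Second, membership in a subpower given by generators is in \NP{} when the
algebra is part of the input and has a Maltsev operation among its basic
operations (\cite{Mayr}, in the form stated in~\cite[Section~6]{KOVZ}).

Given $\m A$, we add a Maltsev term operation to it or reject. Then we guess a
table for each symbol of $\Sigma$ and check the identities. Finally, for each
guessed table, say of arity $r$, we certify that it lies in the subalgebra of
$\m A^{A^r}$ generated by the projections.
\end{proof}

Suppose that $L$ and its complement are nonempty, and that a list of words can
be merged in polynomial time into one word that is in $L$ exactly when all of
them are. Then Theorem~\ref{thm:main} gives a many-one equivalence. This applies
to $\SAT$ and to graph isomorphism~\cite{KST}. In particular,
$\Dec(\Sigma_{\SAT})$ is \NP-complete in the usual sense.

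Next we turn to the problem of recognizing the tractable conditions. The proof
combines Theorem~\ref{thm:main} with delayed diagonalization as
in~\cite{Ladner}.

\begin{corollary}\label{cor:undecidable}
If $\PP\ne\NP$, then the set of strong Maltsev conditions $\Sigma$ with
$\Dec(\Sigma)\in\PP$ is complete for the level $\Sigma^0_2$ of the arithmetical
hierarchy. So neither it nor its complement is recursively enumerable. This
remains true for conditions that contain the identities~\eqref{eq:pixley}.
\end{corollary}

\begin{proof}
Let $M_1,M_2,\dots$ be an effective list of the polynomially clocked
deterministic machines. We have $\Dec(\Sigma)\in\PP$ if and only if some $M_i$
answers correctly on all inputs. Satisfaction of $\Sigma$ in $\m A$ is decidable
given both, so this is a $\Sigma^0_2$ statement.

For hardness we reduce from the $\Sigma^0_2$-complete problem of whether the
$e$-th recursively enumerable set $W_e$ is finite~\cite{Soare}. Consider a
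machine with a step counter that runs through stages $i=1,2,\dots$. Suppose that
stage $i$ begins at step $s$. The machine is first \emph{on}. It searches by
brute force for a word $w$ with $|w|\ge s$ on which $M_i$ disagrees with $\SAT$,
and it stays on at least until step $|w|$. Such a word exists because
$\PP\ne\NP$. The machine is then \emph{off}, and it enumerates $W_e$ until it
has seen $i$ distinct elements. If this happens, stage $i+1$ begins. Put
\[
  L_e=\{w\in\SAT\mid\text{the machine is on at step }|w|\}.
\]
A polynomially clocked nondeterministic machine for $L_e$ can be computed from
$e$. If $W_e$ is finite, then the machine is eventually off forever, and $L_e$
is finite. If $W_e$ is infinite, then stage $i$ ensures that $M_i$ does not
decide $L_e$, so $L_e\notin\PP$. By Theorem~\ref{thm:main},
$\Dec(\Sigma_{L_e})\in\PP$ if and only if $W_e$ is finite.
\end{proof}

The last sentence of Corollary~\ref{cor:undecidable} needs the hypothesis. If
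$\PP=\NP$, then every condition containing~\eqref{eq:pixley} is tractable by
Corollary~\ref{cor:degrees}.

Finally, let $\Meta(\Sigma)$ be the \emph{metaproblem} studied in~\cite{CL,BW}.
Its input is a finite relational structure, with relations given as lists of
tuples, and the question is whether the polymorphisms of the structure satisfy
$\Sigma$.

\begin{corollary}\label{cor:meta}
For every $L\in\NP$ we have $L\le_m\Meta(\Sigma_L)\le_c L$.
\end{corollary}

\begin{proof}
Operations witnessing $\Sigma_L$ must be idempotent. Given $w$, take the
structure on $A_w$ whose relations are the intact lines, viewed as unary
relations. If $w\in L$, then term operations of $\m A_w$ witness $\Sigma_L$, and
they are polymorphisms. Conversely, if some polymorphisms witness $\Sigma_L$, we
add them to $\m A_w$ and get $w\in L$ from Proposition~\ref{prop:lower}.

For the second reduction we use the uniform consistency algorithm described
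in~\cite[Section~3]{CL}. In polynomial time it finds a majority polymorphism of
a given structure $\mathbb B$, if there is one. In that case it also solves
homomorphism problems into $\mathbb B$ with prescribed values, in time
polynomial in both structures. If there is no majority polymorphism, we reject.

Otherwise let $r$ be the largest arity in $\Sigma_L$. For all $\vec a,\vec b\in
B^r$ and $u,v\in B$, find an idempotent polymorphism $\mathbb B^r\to\mathbb B$
with $\vec a\mapsto u$ and $\vec b\mapsto v$, if one exists. Let $\m A$ be the
algebra with these operations and the majority polymorphism. Every idempotent
$r$-ary polymorphism agrees with a term operation of $\m A$ on any two
arguments. By the Baker--Pixley theorem~\cite{BP} it is a term operation of $\m
A$. Hence $\m A$ satisfies $\Sigma_L$ if and only if the polymorphisms of
$\mathbb B$ do, and Corollary~\ref{cor:upper} applies.
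\end{proof}

So if $\PP\ne\NP$, the metaproblem also has intermediate cases, and the proof of
Corollary~\ref{cor:undecidable} shows that its tractability is undecidable.

\section{Conclusion}

For strong conditions that imply a Maltsev term, membership in \NP{} is the only
restriction on the polynomial-time Turing degree of the test. Unless $\PP=\NP$,
an effective description of the tractable conditions must therefore be confined
to a smaller class.

Our results do not address linear conditions such as minority, and the nesting
in~\eqref{eq:h} is essential to the construction. Indeed, a linear condition
that implies a majority term can be tested in polynomial time: by the
Baker--Pixley theorem, the tables of its witnesses are the solutions of a binary
constraint problem of polynomial size with a majority polymorphism. Our method
also stops at \NP, because it relies on a Pixley term. This leaves two
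questions.

\begin{open-problem*}
Is it decidable, given a linear strong Maltsev condition $\Sigma$, whether
$\Dec(\Sigma)$ is in \PP?
\end{open-problem*}

\begin{open-problem*}
Is every problem $\Dec(\Sigma)$ either in \NP{} or \EXPTIME-complete?
\end{open-problem*}

\end{document}
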